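\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[centering,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\calP}{\mathcal P}
\newcommand{\calE}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Fb}{\mathcal F_b}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{HL}{Hypothesis HL}
\newtheorem*{HG}{Hypothesis HG}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
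\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak}

\title[A short proof of conditioned stochastic stability]{A short proof of conditioned stochastic stability on uniformly hyperbolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bassols Cornudella and Castro that the quasi-ergodic measures of small random perturbations of a hyperbolic set converge to an equilibrium state. The proof covers both a neighbourhood of one basic set and the global problem for Axiom~A diffeomorphisms without cycles. It uses no anisotropic Banach spaces, no spectral stability at zero noise and no random invariant manifolds. One contraction mapping yields the limit of the leading eigenvalue and the irreducibility needed for a Perron--Frobenius argument. Jensen's inequality then identifies the limiting measure. Regularity beyond $\mathcal C^1$ maps and continuous weights is needed only for uniqueness of the equilibrium state.
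\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

An orbit that starts close to a non-attracting hyperbolic set may follow it for a long time before drifting away. The set usually carries many ergodic measures, and one would like to know which of them describes this transient. For an attractor, the classical way to choose is to add noise of size $\e$ and follow the stationary measures as $\e\to0$ \cite{Kifer86,Young86}. Stationary measures generally do not see a saddle. Bassols Cornudella, Castro and Lamb \cite{BCL} therefore replaced them by the \emph{quasi-ergodic measures} of the process conditioned on survival, and called the resulting property \emph{conditioned stochastic stability}. They proved it for equilibrium states on expanding repellers. Bassols Cornudella and Castro \cite{BC} then proved it for hyperbolic basic sets and, globally, for Axiom~A diffeomorphisms without cycles. The purpose of this paper is to give a short proof of the theorems of \cite{BC}.

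The argument in \cite{BC} treats the noisy transfer operator as a perturbation of the deterministic one. It establishes a compact embedding for the anisotropic spaces of Baladi and Tsujii \cite{BT}, applies the Keller--Liverani theorem \cite{KL}, and transfers the spectral information to continuous functions. Further arguments remove a cutoff from the weight and, by means of random unstable manifolds, locate the support of the measure. We never use the deterministic transfer operator, and none of these steps is needed.

Our route is closest to the work of Kifer. He approximated the topological pressure by random perturbations in \cite{Kifer80,Kifer86}. In \cite{Kifer90} he showed, for small diffusions, that the principal eigenvalue with a continuous potential converges to a pressure, and obtained stochastic stability of equilibrium states. He took up this variational approach for random diffeomorphisms in \cite{Kifer92}. The idea of passing from eigenvalues to measures by varying the potential is his. Our volume estimate is a crude random form of the volume lemma of Bowen and Ruelle \cite{BR}, proved by Perron's method. The persistence of hyperbolic orbits under random perturbations is also known, see Liu \cite{Liu}. We prove the versions that we use.

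These ideas alone do not give the theorems of \cite{BC}, because a killed chain with bounded noise need not be irreducible. One must show that its leading eigenvalue comes from the communicating class of the basic set. We do this by fading the noise out linearly along a surviving orbit (Lemma~\ref{lem:fade}). That lemma, and the resulting common treatment of the local and global problems, are what we add. The lemma refines a device of \cite[Section~6.1]{BC}, where the noise is set to zero in the distant past in order to approximate an orbit. The use of filtrations in the global problem also follows \cite{BC}.

\subsection{Conditioned Markov processes}

Let $(X_n)$ be a Markov chain on a compact manifold $M$, let $Y\subset M$ be a Borel set, and let $w=e^\phi\ge0$ be a continuous weight on $\overline Y$, which may vanish. Write $\Fb(Y)$ for the bounded Borel functions on $Y$ with the supremum norm, and set
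\[
\calP_Yf(x)=w(x)\,\E_x[(\1_Yf)(X_1)],\qquad
W_n=\prod_{j=0}^{n-1}w(X_j)\prod_{j=0}^{n}\1_Y(X_j).
\]
By the Markov property, the Birkhoff average of the weighted process conditioned on survival in $Y$ is
\begin{equation}\label{eq:average}
\calE_nf(x):=\frac{\E_x\big[W_n\,\frac1n\sum_{j<n}f(X_j)\big]}{\E_x[W_n]}
=\frac1n\sum_{j=0}^{n-1}\frac{\calP_Y^j(f\,\calP_Y^{n-j}1)(x)}{\calP_Y^n1(x)}.
\end{equation}

\begin{definition}
A probability measure $\nu$ on $Y$ is \emph{quasi-ergodic} if, for each $f\in\Fb(Y)$, we have $\calE_nf(x)\to\nu(f)$ for $\nu$-almost every $x$.
\end{definition}

As for finite chains \cite{DS}, such a measure will be the product of the leading left and right eigenvectors of $\calP_Y$.

\subsection{Conditioned stochastic stability}

Let the chain be an $\e$-small perturbation of a diffeomorphism $T$. For a basic set $\Lambda$, the proof has three parts.
\begin{enumerate}
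\item For every continuous $\phi$, the spectral radius $\lambda_\e(\phi)$ of $\calP_Y$ tends to the exponential of the pressure of $\phi-\log|\det DT|_{E^u}|$.
\item Deleting the communicating class of $\Lambda$ leaves an operator of spectral radius zero. Hence $\lambda_\e(\phi)$ is a simple dominant eigenvalue, which gives the quasi-ergodic measure $\nu_\e$.
\item Jensen's inequality gives $\log\lambda_\e(\phi+f)\ge\log\lambda_\e(\phi)+\nu_\e(f)$. By (i), every limit of $\nu_\e$ is tangent to the pressure, and so it is an equilibrium state.
\end{enumerate}
The spectral gap in (ii) is used only at fixed $\e$. We do not show that it is uniform in $\e$, and the theorems do not assert this.

Section~\ref{sec:setup} contains the setting and the results. Parts (i) and (ii) occupy Sections~\ref{sec:pressure} and~\ref{sec:class}, and the theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:appendix} states the classical results that we quote. No result of \cite{BC} or \cite{BCL} is used.

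\section{Setup and results}\label{sec:setup}

\subsection{The deterministic dynamics}

Let $T$ be a $\mathcal C^1$ diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$, with volume $\Leb$. A \emph{basic set} is a transitive, locally maximal hyperbolic set. On a hyperbolic set $\Lambda$ with splitting $E^s\oplus E^u$, put
\[
J(p)=|\det DT|_{E^u_p}|,\qquad J_n(p)=\prod_{j<n}J(T^jp),\qquad \psi=\log w-\log J .
\]
Either bundle may be trivial. A set $\Sigma\subset\Lambda$ is \emph{$(n,\delta)$-separated} if $\max_{0\le j\le n}\dist(T^jp,T^jq)>\delta$ for all distinct $p,q\in\Sigma$. The topological pressure is
\[
P(\Lambda,\psi)=\sup_{\delta>0}\limsup_{n\to\infty}\frac1n\log Z_n(\delta),\qquad
Z_n(\delta)=\sup_{\Sigma\ (n,\delta)\text{-separated}}\ \sum_{p\in\Sigma}\exp\sum_{j<n}\psi(T^jp),
\]
with $P(\emptyset,\psi)=-\infty$. An \emph{equilibrium state} is an invariant probability measure $\nu$ on $\Lambda$ with $h_\nu(T)+\nu(\psi)=P(\Lambda,\psi)$.

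Suppose that $T$ satisfies Axiom~A and has no cycles. A \emph{filtration} is a sequence of compact sets $\emptyset=M_0\subset\dots\subset M_k=M$ such that
\[
T(M_i)\subset\inte M_i,\qquad \bigcap_{n\in\Z}T^n(M_i\setminus M_{i-1})=\Lambda_i,
\]
where $\Lambda_1,\dots,\Lambda_k$ are the pieces of the spectral decomposition in some order. In this setting, ``basic set'' means one of the $\Lambda_i$. Filtrations exist by Theorem~\ref{thm:filtration}.

\subsection{The random perturbations}

For each small $\e>0$ let $I_\e=[-\e,\e]^m$, let $F_\e:I_\e\times M\to M$ be a $\mathcal C^1$ map, and write $T_a=F_\e(a,\cdot)$. We assume that
\begin{enumerate}
\item $T_0=T$ and $\sup_{a\in I_\e}\dist_{\mathcal C^1}(T_a,T)\to0$ as $\e\to0$;
\item $\partial_aF_\e$ is everywhere surjective;
\item the noise law $\upsilon_\e$ on $I_\e$ is absolutely continuous and has full support.
\end{enumerate}
The chain is $X_{j+1}=T_{\w_j}X_j$, where the $\w_j$ are independent with law $\upsilon_\e$.

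For $\w\in I_\e^\Z$, an \emph{$\w$-orbit} is a finite or infinite sequence with $x_{j+1}=T_{\w_j}x_j$. A \emph{random orbit} is an $\w$-orbit for some $\w$. It is a \emph{path} if all the $\w_j$ can be taken in $\inte I_\e$. Thus the chain almost surely follows a path, and every orbit of $T$ is a path.

\begin{lemma}\label{lem:noise}
Fix $\e$.
\begin{enumerate}
\item The set $\mathcal R=\{(x,T_ax):x\in M,\ a\in\inte I_\e\}$ of possible steps of a path is open. For each $\theta\in(0,1)$ there is $\delta>0$ such that $(x,y)\in\mathcal R$ whenever $\dist(y,T_ax)<\delta$ for some $a\in\theta I_\e$.
\item The operator $\mathbf Pf(x)=\E_x[f(X_1)]$ is compact from $\Fb(M)$ to $\mathcal C^0(M)$, and $\mathbf Pf=0$ if $f=0$ almost everywhere. Hence $\calP_Y$ is compact on $\Fb(Y)$, and its range consists of continuous functions.
\item Let $x_0,\dots,x_n$ be a path in $Y\cap\{w>0\}$ with $x_1,\dots,x_n\in\inte Y$. Then $x_n$ lies in the support of the kernel $\calP_Y^n(x_0,\cdot)$.
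\end{enumerate}
\end{lemma}

\begin{proof}
The map $(a,x)\mapsto(x,T_ax)$ is a $\mathcal C^1$ submersion on $\inte I_\e\times M$, so it is open. Together with compactness of $\theta I_\e\times M$, this gives (i).

A $\mathcal C^1$ submersion is locally a projection, so it sends continuous compactly supported densities to continuous densities. Thus for $h\in\mathcal C^0_c(\inte I_\e)$ the operator $f\mapsto\int f(T_ax)h(a)\,da$ has a continuous kernel with respect to $\Leb$. It has the properties in (ii), by the Arzel\`a--Ascoli theorem. These operators converge in norm to $\mathbf P$ as $h$ tends in $L^1$ to the density of $\upsilon_\e$, which proves (ii).

Item (iii) follows from continuity and the full support of $\upsilon_\e$.
\end{proof}

\subsection{Main results}

The local and global problems are described by the following hypotheses.

\begin{HL}
The set $\Lambda_*$ is a topologically mixing basic set, $\Lambda_*=\bigcap_{n\in\Z}T^n(\overline Y)\subset\inte Y$, and $w>0$ on $\Lambda_*$.
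\end{HL}

\begin{HG}
The map $T$ satisfies Axiom~A and has no cycles, and $\A$ is an open, possibly empty, set with $T(\overline\A)\subset\A$. We take $Y=M\setminus\A$ or, more generally, $Y=M_\ell\setminus\A$ for a level $M_\ell$ of a filtration. The weight $w$ is positive on the basic sets in $Y$. Exactly one of them, $\Lambda_*$, maximises $P(\Lambda_i,\psi)$, and it is topologically mixing.
\end{HG}

\begin{theorem}[Quasi-ergodic measures]\label{thm:qem}
Assume HL or HG. For all small $\e>0$, the spectral radius $\lambda_\e=r(\calP_Y)$ is positive, and there are a continuous function $g_\e\ge0$ and a finite measure $\mu_\e\ge0$ on $Y$ with
\[
\calP_Yg_\e=\lambda_\e g_\e,\qquad\calP_Y^*\mu_\e=\lambda_\e\mu_\e,\qquad\mu_\e(g_\e)=1,
\]
for which the following holds.
\begin{enumerate}
\item The operators $\lambda_\e^{-n}\calP_Y^n$ converge in norm to $f\mapsto\mu_\e(f)g_\e$. In particular, the dominant eigenfunction and eigenmeasure are unique up to scaling.
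\item Put $\nu_\e=g_\e\mu_\e$. Then $\calE_nf(x)\to\nu_\e(f)$ for every $f\in\Fb(Y)$ and every $x$ with $g_\e(x)>0$. These points include $\Lambda_*$.
\item The measure $\nu_\e$ is the unique quasi-ergodic measure whose support contains $\Lambda_*$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Conditioned stochastic stability]\label{thm:css}
Assume HL or HG. As $\e\to0$, we have $\log\lambda_\e\to P(\Lambda_*,\psi)$, and every weak-$^*$ limit point of $\nu_\e$ is an equilibrium state of $\psi$ on $\Lambda_*$. If $T$ is $\mathcal C^r$ with $r>1$ and $w$ is H\"older on $\Lambda_*$, then this equilibrium state is unique and $\nu_\e$ converges to it.
\end{theorem}

\begin{remark}
Taking $Y=\overline V$ for an isolating neighbourhood $V$ gives Theorems~2.7 and~2.8 of \cite{BC}. Taking $Y=M\setminus\A$ gives Theorems~2.10 and~2.11 there. As in \cite{BC}, the weight is continuous, so that $\calP_Y$ acts on $\mathcal C^0(Y)$. Its spectral radius on that space is also $\lambda_\e$, since $\|\calP_Y^n\|=\|\calP_Y^n1\|_\infty$ on both spaces. We do not need the $\mathcal C^r$ closeness of $T_a$ to $T$ or the bound on the noise density assumed in \cite{BC}. The refinement \cite[Theorem~6.5]{BC} is recovered in Section~\ref{sec:initial}.
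\end{remark}

\section{The spectral radius and the pressure}\label{sec:pressure}

Call a Borel set $C$ a \emph{layer} if $\Lambda=\bigcap_{n\in\Z}T^n(\overline C)$ is a hyperbolic set, possibly empty, with $\Lambda\subset\inte C$ and $w>0$ on $\Lambda$. Here $w\ge0$ is continuous on $\overline C$. We fix a layer throughout this section.

\subsection{Random orbits near \texorpdfstring{$\Lambda$}{Lambda}}

\begin{lemma}\label{lem:shadow}
For each $\delta>0$ there is $N$ such that the following holds for all small $\e$ and all $n\ge0$. If $(x_j)_{-N\le j\le n+N}$ is a random orbit in $\overline C$, then some $p\in\Lambda$ satisfies $\dist(x_j,T^jp)<\delta$ for $0\le j\le n$. For a bi-infinite random orbit in $\overline C$, the same holds with all $j\in\Z$.
\end{lemma}

\begin{proof}
Let $\gamma>0$. If $N$ is large and $\e$ is small, the midpoint of every random orbit $(x_j)_{|j|\le N}$ in $\overline C$ is within $\gamma$ of a point of $\Lambda$. Otherwise a diagonal limit with $N\to\infty$ and $\e\to0$ would be a full $T$-orbit in $\overline C$ outside $\Lambda$. Replacing the $x_j$ by such points gives a pseudo-orbit in $\Lambda$ whose errors tend to zero with $\gamma$ and $\e$. Now apply Theorem~\ref{thm:shadowing}.
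\end{proof}

Choose $\kappa<1$ and continuous adapted norms with $\|DT|_{E^s}\|\le\kappa$ and $\|DT^{-1}|_{E^u}\|\le\kappa$. For $v\in T_pM$, $p\in\Lambda$, put $|v|=\max(|v^s|,|v^u|)$. Define the boxes and tubes
\begin{align*}
Q_\rho(p)&=\exp_p\{|v|\le\rho\},\\
\Gamma_n(p,\w)&=\{x_0:\text{ the $\w$-orbit of $x_0$ has }x_j\in Q_\rho(T^jp)\text{ for }0\le j\le n\}.
\end{align*}

\begin{lemma}\label{lem:boxes}
Let $\beta>0$. For every sufficiently small $\rho$ there are $c,\e_0>0$ such that the following holds for $\e<\e_0$, $p\in\Lambda$ and $\w\in I_\e^\Z$.
\begin{enumerate}
\item For each $t\in[0,1]$ there is exactly one $t\w$-orbit $(x_j(t))_{j\in\Z}$ with $x_j(t)\in Q_\rho(T^jp)$ for all $j$. The maps $t\mapsto x_j(t)$, $j\in\Z$, are uniformly equicontinuous.
\item For all $n\ge1$, we have $c\,e^{-\beta n}\le J_n(p)\,\Leb\,\Gamma_n(p,\w)\le c^{-1}e^{\beta n}$.
\end{enumerate}
\end{lemma}

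\begin{proof}
Fix $0<\eta<1-\kappa$ with $(1-\eta)^d\ge e^{-\beta}$. Write
\[
G_j=\exp_{T^{j+1}p}^{-1}\circ\,T_{\w_j}\circ\exp_{T^jp}=A_j+R_j,\qquad A_j=DT(T^jp).
\]
For zero noise, $R_j$ and $DR_j$ vanish at the origin. Taking first $\rho$ and then $\e_0$ small, we therefore have $|R_j|\le\eta\rho$ and $\|DR_j\|\le\eta$ on $\{|v|\le\rho\}$, uniformly in $p$, $j$ and $\w$.

The points $\exp_{T^jp}v_j$, with $|v_j|\le\rho$, form an $\w$-orbit if and only if
\begin{equation}\label{eq:perron}
v^s_{j+1}=A_jv^s_j+R^s_j(v_j),\qquad v^u_j=A_j^{-1}\big(v^u_{j+1}-R^u_j(v_j)\big).
\end{equation}
The right-hand sides define a map from the set of sequences with $\sup_j|v_j|\le\rho$ to itself, with Lipschitz constant at most $\kappa+\eta<1$. So \eqref{eq:perron} has a unique bi-infinite solution. When $\w$ is replaced by $t\w$, this contraction depends continuously on $t$ in the supremum norm, because $F_\e$ is uniformly continuous. So does its fixed point, which proves (i).

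The same contraction solves \eqref{eq:perron} for $0\le j<n$, uniquely, when $v_0^s$ and $v_n^u$ are prescribed with norms at most $\rho$. In other words, the $\mathcal C^1$ map $\Psi(v_0)=(v_0^s,v_n^u)$ is a bijection from $\exp_p^{-1}\Gamma_n(p,\w)$ onto the product of the $\rho$-balls of $E^s_p$ and $E^u_{T^np}$.

We compute its Jacobian, using the Riemannian volumes on $E^s$ and $E^u$. Since $D\Psi$ is block triangular, its determinant is that of $\partial v_n^u/\partial v_0^u$. If $|\xi^s|\le|\xi^u|$, then
\[
|(DG_j\xi)^s|\le(\kappa+\eta)|\xi|\le(\kappa^{-1}-\eta)|\xi|\le|(DG_j\xi)^u|.
\]
Hence $D(G_{j-1}\circ\dots\circ G_0)E^u_p$ is the graph of a linear map $H_j:E^u\to E^s$ with $\|H_j\|\le1$. It follows that $\partial v_n^u/\partial v_0^u$ is the composition of the maps
\[
A_j|_{E^u}+DR_j^u\,(\id+H_j)=A_j|_{E^u}(\id+\Delta_j),\qquad\|\Delta_j\|\le\eta,\quad 0\le j<n.
\]
The eigenvalues of $\id+\Delta_j$ are within $\eta$ of $1$, so $e^{-\beta n}\le|\det D\Psi|/J_n(p)\le e^{\beta n}$. The volume of the image of $\Psi$ and the volume distortion of $\exp_p$ are bounded above and below in terms of $\rho$ alone. The change of variables formula now gives (ii).
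\end{proof}

\subsection{The limit of the spectral radius}

\begin{proposition}\label{prop:pressure}
For every layer $C$, we have $r(\calP_C)\to e^{P(\Lambda,\psi)}$ as $\e\to0$.
\end{proposition}

\begin{proof}
If $\Lambda=\emptyset$, then $\calP_C$ is nilpotent for small $\e$ by Lemma~\ref{lem:shadow}. Assume that $\Lambda\ne\emptyset$, write $P=P(\Lambda,\psi)$, and set
\[
L_n=\int_C\calP_C^n1\,d\Leb=\E\int_CW_n\,d\Leb(x_0),
\]
where $W_n$ is evaluated on the $\w$-orbit of $x_0$ and the expectation is over $\w$.

\step{1}{We have $r(\calP_C)=\limsup_nL_n^{1/n}$.}
One inequality follows from $L_n\le\Leb(M)\|\calP_C^n\|$. If $r=r(\calP_C)>0$, compactness gives an eigenfunction $f$ whose eigenvalue has modulus $r$. Then $r^n|f|\le\|f\|_\infty\calP_C^n1$, and $\int|f|\,d\Leb>0$ by Lemma~\ref{lem:noise}(ii). Integrating gives the other inequality.

\step{2}{Given $\beta>0$, we have $\log r(\calP_C)\ge P-3\beta$ for small $\e$.}
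Choose $\delta$ with $\limsup\frac1n\log Z_n(\delta)>P-\beta$. Take $\rho$ as in Lemma~\ref{lem:boxes}, so small that each box $Q_\rho(p)$ lies in $C$ and within $\delta/2$ of $p$, and $|\log w-\log w(p)|\le\beta$ on it. Then, for every $\w$,
\begin{equation}\label{eq:tube}
c\,e^{-2\beta n}\le e^{-\sum_{j<n}\psi(T^jp)}\int_{\Gamma_n(p,\w)}W_n\,d\Leb\le c^{-1}e^{2\beta n}.
\end{equation}
The tubes around the points of an $(n,\delta)$-separated set are disjoint. Hence $L_n\ge c\,e^{-2\beta n}Z_n(\delta)$, and Step~1 applies.

\step{3}{We have $\log r(\calP_C)\le P+2\beta$ for small $\e$.}
Keep $\rho$, and choose $\delta'$ so that each $Q_\rho(p)$ contains the ball of radius $2\delta'$ about $p$. Let $N$ be given by Lemma~\ref{lem:shadow} for $\delta'$, and let $\Sigma$ be a maximal $(n,\delta')$-separated set. Suppose that an $\w$-orbit $x_0,\dots,x_{n+2N}$ stays in $C$. By Lemma~\ref{lem:shadow} and maximality, $x_N\in\Gamma_n(p,\sigma^N\w)$ for some $p\in\Sigma$, where $\sigma$ is the shift. The $2N$ remaining weights and the inverse Jacobian of the diffeomorphism $x_0\mapsto x_N$ are bounded uniformly in $n$ and $\w$. So \eqref{eq:tube} gives $L_{n+2N}\le Ke^{2\beta n}Z_n(\delta')$ with $K$ independent of $n$, and Step~1 applies again.
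\end{proof}

\section{The communicating class of \texorpdfstring{$\Lambda$}{Lambda}}\label{sec:class}

Let $C$ be a layer whose invariant set $\Lambda$ is non-empty and topologically mixing. Fix an open set $O$ with $\Lambda\subset O\subset C\cap\{w>0\}$, and define
\[
D=D_\e=\{x:\ x\text{ lies on a path in $O$ that starts and ends in }\Lambda\}.
\]
Such a path can be prolonged in both directions inside $\Lambda$. Hence $D$ contains $\Lambda$ and is open, by Lemma~\ref{lem:noise}(i).

\subsection{Irreducibility}

\begin{lemma}\label{lem:primitive}
Let $Y\supset C$ and $x,y\in D$. Then $y\in\supp\calP_Y^n(x,\cdot)$ for all large $n$.
\end{lemma}

\begin{proof}
There are paths in $O$ from $x$ to some $p\in\Lambda$ and from some $q\in\Lambda$ to $y$. Take $\delta$ from Lemma~\ref{lem:noise}(i). By mixing, for every large $n$ there is $z\in\Lambda$ with $\dist(z,Tp)<\delta$ and $\dist(T^nz,q)<\delta$. Then $p,z,Tz,\dots,T^{n-1}z,q$ is a path. Concatenate the three paths and apply Lemma~\ref{lem:noise}(iii).
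\end{proof}

\begin{lemma}\label{lem:fade}
For all small $\e$, we have $r(\calP_{C\setminus D})=0$.
\end{lemma}

\begin{proof}
Take $\rho$ as in Lemma~\ref{lem:boxes}, with all boxes contained in $O$. Let $\e$ be so small that this lemma applies and that, by Lemma~\ref{lem:shadow}, every bi-infinite random orbit in $\overline C$ stays in the boxes $Q_\rho(T^jp)$ for some $p\in\Lambda$. Let $\theta\in(0,1)$.

\step{1}{If $(x_j)_{j\in\Z}$ is an $\w$-orbit in $\overline C$ and all $\w_j$ lie in $\theta I_\e$, then $x_0\in D$.}
Choose $p$ as above and let $x_j(t)$ be given by Lemma~\ref{lem:boxes}(i). By uniqueness, $x_j(1)=x_j$ and $x_j(0)=T^jp$. Take $\delta$ from Lemma~\ref{lem:noise}(i), and choose $n$ so that $\dist(x_j(t),x_j(t'))<\delta$ for all $j$ whenever $|t-t'|\le1/n$. We fade the noise in and out by setting
\[
t_j=1-|j|/n,\qquad y_j=x_j(t_j),\qquad |j|\le n.
\]
For $-n\le j<n$, the point $T_{t_j\w_j}y_j=x_{j+1}(t_j)$ is within $\delta$ of $y_{j+1}$, and $t_j\w_j\in\theta I_\e$. So $(y_j)$ is a path in $O$. It starts at $T^{-n}p$, passes through $y_0=x_0$ and ends at $T^np$.

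\step{2}{The operator $\calP_{C\setminus D}$ has no non-zero spectral value.}
Define $\mathcal Q_\theta$ like $\calP_{C\setminus D}$, with $\upsilon_\e$ replaced by its restriction to $\theta I_\e$. This operator is nilpotent. Otherwise $C\setminus D$ would contain arbitrarily long random orbits with noise in $\theta I_\e$. A diagonal limit would give a bi-infinite one in the compact set $\overline C\setminus D$, contrary to Step~1.

As $\theta\to1$, the operators $\mathcal Q_\theta$ converge in norm to the compact operator $\calP_{C\setminus D}$. A non-zero spectral value of the latter would be isolated, with a non-zero Riesz projection $\frac1{2\pi i}\oint(z-\calP_{C\setminus D})^{-1}dz$ taken over a small circle around it. But this integral is the limit of the corresponding integrals for $\mathcal Q_\theta$, which all vanish.
\end{proof}

\subsection{The leading eigenvalue}

What remains is the classical Perron--Frobenius argument, carried out on $D$.

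\begin{lemma}\label{lem:PF}
Let $Y\supset C$, write $\calP=\calP_Y$ and $\lambda=r(\calP)$, and suppose that $r(\calP_{Y\setminus D})<\lambda$. Then there are a continuous $g\ge0$ and a finite measure $\mu\ge0$ with $\calP g=\lambda g$, $\calP^*\mu=\lambda\mu$ and $\mu(g)=1$, such that $\lambda^{-n}\calP^n$ converges in norm to $f\mapsto\mu(f)g$. Moreover, $g>0$ on $D$ and $D\subset\supp\mu$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:KR} gives non-zero positive eigenvectors $g$ of $\calP$ and $\mu$ of $\calP^*$ for the eigenvalue $\lambda$. By Lemma~\ref{lem:noise}(ii), eigenfunctions with non-zero eigenvalue are continuous. If $f_n\downarrow0$ pointwise, then $\mathbf P(\1_Yf_n)\to0$ uniformly by Dini's theorem, so $\mu(f_n)=\lambda^{-1}\mu(\calP f_n)\to0$. Thus $\mu$ is a measure.

We have $\mu(D)>0$, since otherwise $\mu$ would be an eigenmeasure of $\calP_{Y\setminus D}$ with eigenvalue $\lambda$. Let $B\subset D$ be open and non-empty. By Lemma~\ref{lem:primitive}, each point of $D$ has $\calP^n\1_B>0$ for some $n$. So $\lambda^n\mu(B)=\mu(\calP^n\1_B)>0$ for some $n$. Hence $D\subset\supp\mu$.

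Now let $\calP f=zf$ with $f\ne0$ and $|z|=\lambda$. There is $y\in D$ with $f(y)\ne0$, since otherwise $z$ would be an eigenvalue of $\calP_{Y\setminus D}$. The continuous function $\calP^n|f|-\lambda^n|f|$ is non-negative and has zero $\mu$-integral, so it vanishes on $D$. By Lemma~\ref{lem:primitive}, for each $x\in D$ and all large $n$,
\[
|\calP^nf(x)|=\lambda^n|f(x)|=\calP^n|f|(x)>0 .
\]
In particular, $f$ has no zero in $D$. Equality in the triangle inequality and continuity of $f$ at $y$ force $f(y)$ to have the same argument as $\calP^nf(x)=z^nf(x)$. As this holds for all large $n$, we get $z=\lambda$.

Two independent eigenfunctions for $\lambda$ would have a non-trivial combination vanishing at a point of $D$, so the eigenspace is spanned by $g$. Also $g>0$ on $D$, so we can normalise $\mu(g)=1$. There is no Jordan block, because applying $\mu$ to $(\calP-\lambda)f=g$ gives $0=1$. By compactness, the rest of the spectrum lies in a disc of radius less than $\lambda$. Hence $\lambda^{-n}\calP^n$ converges to the spectral projection $f\mapsto\mu(f)g$.
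\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

\subsection{Local and global conditioned stochastic stability}

Under HL the set $Y$ is itself a layer, and we put $\ell=1$ and $C_1=Y$. Under HG we put
\[
C_i=(M_i\setminus M_{i-1})\setminus\A,\qquad 1\le i\le\ell,
\]
where $M_\ell=M$ is allowed. These sets partition $Y$, and we check that they are layers. By transitivity, the forward invariant, relatively open set $\Lambda_i\cap\A$ is either dense in $\Lambda_i$ or empty. Since $T(\overline\A)\subset\A$, we have $\Lambda_i\subset\A$ in the first case and $\Lambda_i\cap\overline\A=\emptyset$ in the second. A full orbit in $\overline{C_i}$ avoids $\inte M_{i-1}$, hence also $M_{i-1}$, and so it lies in $\Lambda_i\setminus\A$. Thus the invariant set of $\overline{C_i}$ is empty in the first case, and is $\Lambda_i\subset\inte C_i$ in the second.

For small $\e$ we have $T_a(M_i)\subset M_i$ for all $a\in I_\e$. So for every Borel set $B\subset Y$, the operator $\calP_B$ is block triangular with diagonal blocks $\calP_{B\cap C_i}$. Under either hypothesis, therefore,
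\begin{equation}\label{eq:max}
r(\calP_B)=\max_{1\le i\le\ell}r(\calP_{B\cap C_i}).
\end{equation}
Indeed, $z-\calP_B$ is invertible when its diagonal blocks are, and the reverse inequality holds by positivity.

\begin{proof}[Proof of Theorem~\ref{thm:qem}]
Let $C_*$ be the layer containing $\Lambda_*$, and let $D\subset C_*$ be the set of Section~\ref{sec:class}. As $\e\to0$, Proposition~\ref{prop:pressure} shows that $r(\calP_{C_*})$ has a positive limit, which exceeds the limit for every other layer. By Lemma~\ref{lem:fade} and \eqref{eq:max}, for small $\e$,
\[
r(\calP_{Y\setminus D})<r(\calP_{C_*})=\lambda_\e .
\]
Lemma~\ref{lem:PF} now provides $g_\e$ and $\mu_\e$ and proves (i). It also shows that $g_\e>0$ on $D\supset\Lambda_*$ and that $D\subset\supp\nu_\e$.

By (i), the functions $\lambda_\e^{-n}\calP_Y^j(f\,\calP_Y^{n-j}1)$ are uniformly bounded, and they converge to $\mu_\e(fg_\e)\mu_\e(1)g_\e$ as $j\to\infty$ and $n-j\to\infty$. Also $\lambda_\e^{-n}\calP_Y^n1\to\mu_\e(1)g_\e$. Substituting in \eqref{eq:average} gives (ii).

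Since $\nu_\e\{g_\e>0\}=1$, the measure $\nu_\e$ is quasi-ergodic. Let $\nu'$ be any quasi-ergodic measure with $\Lambda_*\subset\supp\nu'$. Then $\nu'(D)>0$, so for each $f$ there is a point of $D$ at which $\calE_nf$ converges both to $\nu'(f)$ and to $\nu_\e(f)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:css}]
Let $\Lambda$ be the union of the invariant sets of the layers, so that $\Lambda=\Lambda_*$ under HL. For a real $f\in\mathcal C^0(M)$, let $\lambda_\e(f)$ be the spectral radius of $\calP_Y$ with the weight $we^f$ in place of $w$. The pressure on $\Lambda$ is the largest of the pressures on its pieces. So Proposition~\ref{prop:pressure} and \eqref{eq:max} give
\begin{equation}\label{eq:limit}
\log\lambda_\e(f)\longrightarrow P(\Lambda,\psi+f)\quad\text{as }\e\to0 .
\end{equation}
The case $f=0$ is the first assertion.

Fix $x\in\Lambda_*$. By Jensen's inequality,
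\[
\E_x\big[W_n\,e^{\sum_{j<n}f(X_j)}\big]\ge\E_x[W_n]\;e^{n\,\calE_nf(x)}.
\]
The left-hand side is at most the norm of the $n$th power of the operator with weight $we^f$. Take $n$th roots and let $n\to\infty$. By Theorem~\ref{thm:qem}(i) and (ii),
\[
\log\lambda_\e(f)\ge\log\lambda_\e+\nu_\e(f).
\]
By \eqref{eq:limit}, every limit point $\nu$ of $\nu_\e$ therefore satisfies
\[
P(\Lambda,\psi+f)\ge P(\Lambda,\psi)+\nu(f)\qquad\text{for all real }f\in\mathcal C^0(M).
\]
The choice $f=\dist(\cdot,\Lambda)$ shows that $\nu(\Lambda)=1$. Every continuous function on $\Lambda$ extends to $M$, so $\nu$ is an equilibrium state on $\Lambda$ by Theorem~\ref{thm:tangent}. Since entropy is affine and the other basic sets have smaller pressure, $\nu$ is carried by $\Lambda_*$. The last assertion follows from Theorem~\ref{thm:unique}.
\end{proof}

\subsection{Dependence on the domain and on the initial condition}\label{sec:initial}

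The main theorems are now proved. This subsection deduces the finer global description of \cite{BC}.

\begin{lemma}\label{lem:domain}
Suppose that $Y$ and $Y'$ each satisfy HL or HG, with the same set $\Lambda_*$ and the same weight near it. Then they give the same measure $\nu_\e$ for all small $\e$.
\end{lemma}

\begin{proof}
Use the same set $O$, and hence the same $D$, for both. A path in $Y$ from $D$ to $D$ stays in $C_*$, and it extends through $\Lambda_*$ to a bi-infinite path in $C_*$. For small $\e$ it lies in $O$ by Lemma~\ref{lem:shadow}, and therefore in $D$. Thus $\calP_D^nf=\calP_Y^n(\1_Df)|_D$, and $\lambda_\e^{-n}\calP_D^n$ converges to the non-zero operator $f\mapsto\mu_\e(\1_Df)\,g_\e|_D$. In particular, $\lambda_\e=r(\calP_D)$. A limit of powers is idempotent, so $\nu_\e(D)=\mu_\e(\1_Dg_\e)=1$. Hence $\nu_\e$ is determined by $\calP_D$.
\end{proof}

Say that $\Lambda_i$ \emph{leads to} $\Lambda_j$ if $i=j$ or there is a chain of heteroclinic orbits from $\Lambda_i$ to $\Lambda_j$.

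\begin{theorem}[Global conditioned stochastic stability II]\label{thm:initial}
Let $T$ and $\A$ be as in HG, let $w>0$ on $M\setminus\A$, and let $\Lambda_j$ be a basic set outside $\A$. Suppose that, among the basic sets outside $\A$ to which $\Lambda_j$ leads, exactly one, $\Lambda_*$, has maximal pressure, and that it is mixing. Let $\nu_\e$ be the quasi-ergodic measure of a fixed isolating neighbourhood of $\Lambda_*$, and let $\calE_n$ be conditioned on survival in $M\setminus\A$.
\begin{enumerate}
\item Let $M_\ell\supset\Lambda_j$ be a level of a filtration such that $\Lambda_*$ is the only basic set of maximal pressure in $M_\ell\setminus\A$. Then, for all small $\e$, we have $\calE_nf(x)\to\nu_\e(f)$ for all $x\in W^s(\Lambda_j)\cap M_\ell$ and all $f\in\Fb(M)$.
\item Every $x\in W^s(\Lambda_j)$ belongs to such a level.
\end{enumerate}
\end{theorem}

\begin{proof}
For small $\e$ the chain cannot leave $M_\ell$, so in (i) we may condition on $Y=M_\ell\setminus\A$, which satisfies HG. By Lemma~\ref{lem:domain} and Theorem~\ref{thm:qem}(ii), it is enough to show that $g_\e(x)>0$.

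Consider the orbit of $Tx$, and the heteroclinic orbits and basic sets of a chain from $\Lambda_j$ to $\Lambda_*$. They all lie in $\inte M_\ell$ and avoid $\overline\A$, because both sets are forward invariant. Following them, and using transitivity on each basic set, we obtain for every $\delta>0$ a $\delta$-pseudo-orbit from $x$ to $\Lambda_*$ that lies in $\inte Y$ after time zero. For small $\delta$ it is a path, of length $n$ say. Lemma~\ref{lem:noise}(iii) gives $\lambda_\e^ng_\e(x)=\calP_Y^ng_\e(x)>0$.

For (ii), number the basic sets compatibly with the heteroclinic orbits, starting with the $\ell$ sets to which $\Lambda_j$ leads. Theorem~\ref{thm:filtration} gives a filtration whose level $M_\ell$ contains exactly these. We have $T^Nx\in M_\ell$ for some $N$, and $(T^{-N}M_i)_i$ is again a filtration.
\end{proof}

\begin{remark}
In \cite[Theorem~6.5]{BC}, the basic sets outside $\A$ are mixing and have distinct pressures. The recursive ordering used there assigns to $\Lambda_j$ exactly the set $\Lambda_*$ above. Items (i) and (ii) of that theorem thus follow from Theorem~\ref{thm:initial}, and item (iii) from Theorem~\ref{thm:css}. Item (iv) says that a point whose $T$-orbit enters $\A$ is killed in bounded time under small noise. This is immediate, since $\A$ is open.
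\end{remark}

\appendix
\section{Classical results used in the proof}\label{sec:appendix}

Besides the Riesz--Schauder theory of compact operators, we use the following statements. Only the first is functional analytic, and the others concern the unperturbed map.

\begin{theorem}[{Krein--Rutman \cite{KR}}]\label{thm:KR}
Let $\calP$ be a compact positive operator on a Banach lattice, with $r(\calP)>0$. Then $r(\calP)$ is an eigenvalue of both $\calP$ and $\calP^*$, with non-zero positive eigenvectors.
\end{theorem}

\begin{theorem}[{Shadowing \cite[Section~18.1]{KH}}]\label{thm:shadowing}
Let $\Lambda$ be a locally maximal hyperbolic set. For each $\delta>0$ there is $\gamma>0$ such that every finite or bi-infinite $\gamma$-pseudo-orbit in $\Lambda$ stays within $\delta$ of an orbit in $\Lambda$.
\end{theorem}

\begin{theorem}[{Tangent functionals \cite[Theorems~8.2, 9.14 and~9.15]{Walters}}]\label{thm:tangent}
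Let $T$ be an expansive homeomorphism of a compact metric space $\Lambda$, for instance the restriction of a diffeomorphism to a hyperbolic set, and let $\psi$ be continuous. Suppose that a probability measure $\nu$ on $\Lambda$ satisfies $P(\Lambda,\psi+f)\ge P(\Lambda,\psi)+\nu(f)$ for all real continuous $f$. Then $\nu$ is invariant and is an equilibrium state of $\psi$.
\end{theorem}

\begin{theorem}[{Uniqueness \cite[Theorem~4.1]{Bowen}, \cite[Sections~19.1 and~20.3]{KH}}]\label{thm:unique}
A H\"older function on a mixing basic set has a unique equilibrium state. If $T$ is $\mathcal C^r$ with $r>1$, then $\log J$ is H\"older on that set.
\end{theorem}

\begin{theorem}[{Filtrations \cite[Theorem~2.3]{Shub}}]\label{thm:filtration}
Let $T$ satisfy Axiom~A and have no cycles. Number its basic sets so that $i\ge j$ whenever $\Lambda_i$ leads to $\Lambda_j$. Then there is a filtration with this numbering.
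\end{theorem}

\end{document}
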